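\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\OPT}{\mathit{OPT}}

\title{An Optimal Approximation Algorithm for\\ Matching Interdiction in Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matching interdiction is a game between a leader and a follower on a graph whose edges have weights and costs. The leader deletes edges within a budget, and the follower then takes a maximum-weight matching of what is left. The leader wants this matching to be as light as possible. Zenklusen gave a $4$-approximation for unit weights, and Dinitz and Gupta gave an $O(1)$-approximation for arbitrary weights, but the best achievable ratio has remained unknown. We determine it for bipartite graphs. We give a deterministic polynomial time $2$-approximation algorithm for arbitrary weights and costs that never exceeds the budget. We also show that, under the Small-Set Expansion Hypothesis, the ratio $2-\epsilon$ cannot be achieved for any $\epsilon>0$. For general graphs, where the same lower bound applies, we obtain a $4$-approximation algorithm for arbitrary weights.
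\end{abstract}

\noindent\textbf{Keywords:} Bilevel Optimization, Interdiction, Matching, Partial Covering

\section{Introduction}

Interdiction problems ask how much damage a limited attack can do to a system that will be re-optimized afterwards. One of the most basic such systems is an assignment of workers to tasks, or of suppliers to customers, in which some of the connections may be cut.

This leads to the \emph{matching interdiction} problem (MI), introduced by Zenklusen~\cite{Zen10}. We are given a graph $G=(V,E)$ and a \emph{budget} $B\ge 0$. Each edge $e$ has a positive integer \emph{weight} $w_e$ and a nonnegative rational \emph{cost} $c_e$, and all numbers are written in binary. The leader deletes a set $Z\subseteq E$ with $c(Z)\le B$. The follower collects $\nu(G-Z)$, the maximum weight of a matching in the remaining graph. As a bilevel integer program, the problem reads
\begin{align*}
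\textbf{MI}:\quad \min_{x}\ \ &\textstyle\sum_{e}w_ez_e\\
\text{s.t.}\ \ &\textstyle\sum_e c_ex_e\le B,\qquad x\in\{0,1\}^E,\\
&z\in\arg\max\Big\{\textstyle\sum_e w_ez_e:\ \sum_{e\ni v}z_e\le 1\ \ \forall v\in V,\ \ x+z\le \mathbf 1,\ \ z\in\{0,1\}^E\Big\}.
\end{align*}

Zenklusen~\cite{Zen10} proved that MI is NP-hard and gave a $4$-approximation for unit weights. The closest prior work to ours is that of Dinitz and Gupta~\cite{DG13}. They dualized the follower's linear program to obtain a partial covering problem, and derived an $O(1)$-approximation for arbitrary weights from a general theorem on sparse packing programs. We know of no later improvement for arbitrary weights, even in bipartite graphs, and of no result that excludes a constant ratio greater than $1$.

MI is also an instance of interdiction with packing constraints, as studied by Chen, Wu and Zhang~\cite{CWZ22}. Their $(s_B+\epsilon)$-approximation requires the number $s_B$ of follower constraints to be constant, whereas here $s_B=|V|$. Their bicriteria algorithm does apply, but it exceeds the budget.

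\paragraph*{Our Contributions}
Our main result is a deterministic $2$-approximation algorithm for MI in bipartite graphs, with arbitrary weights and costs (Theorem~\ref{thm:bip}). We show that this ratio is optimal under the Small-Set Expansion Hypothesis (Theorem~\ref{thm:sse}).

For general graphs we obtain the ratio $4$ with arbitrary weights (Theorem~\ref{thm:gen}), which to our knowledge was previously known only for unit weights. We also show, by a reduction from vertex cover, that unit weights already rule out a PTAS unless P $=$ NP (Theorem~\ref{thm:vc}). We do not determine the optimal ratio for general graphs.

Two steps of the algorithm, enumerating large items and rounding an extreme point, follow the PTAS of Chen, Wu and Zhang~\cite{CWZ22} for knapsack interdiction. They enumerate the large items and then fix the \emph{critical item} at which the follower's greedy choice stops, which amounts to fixing the price of the follower's constraint. The leader is left with a linear program that has few coupling constraints, so rounding an extreme point costs only a few small items.

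For matchings there is a price at every vertex, and these prices cannot be enumerated. Our new step is to \emph{compute} a critical level for every vertex. We show that it then suffices to raise prices on only one side of the graph, which is a single knapsack problem. The levels are found by decreasing a potential of the form
\[
\text{(sum of the levels)}+\big(\sqrt{X_L}+\sqrt{X_R}\big)^2,
\]
where $X_L$ and $X_R$ measure how much of a fractional solution lies above the levels on each side. The potential bounds the value of our solution, and the ratio $2$ comes from the inequality $(\sqrt{X_L}+\sqrt{X_R})^2\le 2(X_L+X_R)$.

Several other ingredients are known. The dual formulation is from~\cite{DG13}. Enumerating expensive elements to absorb a rounding error is standard in partial covering~\cite{GKS04,KPS11}, as is taking the better of two candidate solutions~\cite{KPS11}. Threshold variables for two-variable inequalities appear in~\cite{HMNT93}. The expression $b+\mathbb E(Y-b)^+/p$ behind our potential is the one that Rockafellar and Uryasev~\cite{RU00} use for conditional value-at-risk. Section~\ref{sec:gen} uses the pipage rounding of Ageev and Sviridenko~\cite{AS04}.

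\paragraph*{Related work}
Zenklusen~\cite{Zen10} also treated graphs of bounded treewidth, and Pan and Schild~\cite{PS16} gave a pseudo-polynomial approximation scheme for planar graphs. In bipartite graphs with unit weights, MI is the partial vertex cover problem. That problem is NP-hard~\cite{JV15,CMPS17}, and the framework of K\"onemann, Parekh and Segev~\cite{KPS11} approximates it within $4/3+\epsilon$. Theorem~\ref{thm:sse} therefore shows that weights make the problem strictly harder to approximate. Chestnut and Zenklusen~\cite{CZ17} gave pseudo-approximations, which may exceed the budget, for a class of interdiction problems with $\{0,1\}$-objectives. Recent work on other followers includes knapsack~\cite{Wen26}, minimum spanning trees~\cite{LWWY26} and vertex covers in bipartite graphs~\cite{IKKKO26}.

\smallskip\noindent\textbf{Some notations.}
Let $n=|V|$. For a vector $y\in\mathbb R_{\ge0}^V$ of \emph{prices}, write $|y|=\sum_v y_v$. We say that $y$ \emph{covers} an edge $e=uv$ if $y_u+y_v\ge w_e$, and we write $\cov(y)$ for the total cost of the covered edges. Let $\tau(G)$ be the minimum of $|y|$ over vectors that cover all edges. We use two classical facts; see~\cite{Sch03}.
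\begin{itemize}
\item[(F1)] If $G$ is bipartite, then $\nu(G)=\tau(G)$, and $\tau(G)$ is attained by an integral vector.
\item[(F2)] For every graph, $\nu(G)\le\tau(G)\le\frac32\nu(G)$, and $\tau(G)$ is attained by a half-integral vector.
\end{itemize}

\section{Hardness results}

Let $M$ be the normalized adjacency matrix of a regular graph on a vertex set $\Omega$. Thus $M$ is symmetric and nonnegative, and its rows sum to $1$. For $S\subseteq\Omega$, put $m(S)=\sum_{x,x'\in S}M_{xx'}$. The \emph{Small-Set Expansion Hypothesis} (SSEH) of Raghavendra and Steurer~\cite{RS10} states that for every $\eta>0$ there is a $\delta>0$ such that the following two cases are NP-hard to distinguish, where $k=\delta|\Omega|$.
\begin{itemize}
\item[]\emph{Yes:} some $S$ with $|S|=k$ has $m(S)\ge(1-\eta)k$.
\item[]\emph{No:} every $S$ with $|S|=k$ has $m(S)\le\eta k$.
\end{itemize}

\begin{theorem}\label{thm:sse}
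Under the SSEH, for every $\epsilon\in(0,1)$ it is NP-hard to approximate MI within $2-\epsilon$. This holds even in bipartite graphs with weights bounded by $O(1/\epsilon)$.
\end{theorem}

\begin{proof}
Let $A=\lceil2/\epsilon\rceil$ and $\eta=1/(38A^5)$. Take an instance of the above problem, where we may assume $k\ge2$.

For every $a\in\{1,\dots,A\}$ and $x\in\Omega$, create a left vertex $u_{a,x}$ and a right vertex $v_{a,x}$. We add two kinds of edges.
\begin{itemize}
\item For all $a,a'$ and all $x,x'$ with $M_{xx'}>0$, a \emph{main} edge joins $u_{a,x}$ to $v_{a',x'}$. It has weight $a+a'$ and cost $M_{xx'}$.
\item Each of $u_{a,x}$ and $v_{a,x}$ gets $a$ \emph{pendant} edges, leading to new leaves. Their weights are $1,\dots,a$, and each has cost $1$.
\end{itemize}
The resulting graph $G$ is bipartite. Since the rows and columns of $M$ sum to $1$, it has the following property:
\begin{equation}\label{eq:ladder}
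\text{at each vertex and for each $t$, the edges of weight $t$ have total cost at most $1$.}
\end{equation}
Set $K=k\big((1-\eta)A^2+A(A+1)\big)$ and $B=c(E)-K\ge 0$.

Suppose we are in the Yes case, with witness $S$. Give $u_{a,x}$ and $v_{a,x}$ the price $a$ for all $x\in S$ and all $a$, and give all other vertices the price $0$. Then $|y|=kA(A+1)$. This vector covers pendant edges of cost $kA(A+1)$ and main edges of cost at least $A^2m(S)$, so $\cov(y)\ge K$. Deleting the uncovered edges respects the budget and leaves a matching of weight at most $kA(A+1)$.

Now suppose we are in the No case, and that some $Z$ with $c(Z)\le B$ has $\nu(G-Z)\le 2kA^2$. By (F1), an integral $y$ with $|y|\le2kA^2$ covers all edges outside $Z$. Hence $\cov(y)\ge K$.

We charge the covered edges to vertices. A covered pendant edge whose leaf has a positive price is charged to that leaf. Any other covered edge with an endpoint of price $0$ is charged to its other endpoint $v$, and in this case its weight is at most $y_v$. By \eqref{eq:ladder} and integrality, each vertex $v$ is charged a cost of at most $y_v$.

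The uncharged covered edges are main edges with two positive prices. Let $W$ be the set of $x\in\Omega$ for which some $u_{a,x}$ or $v_{a,x}$ has a positive price. The uncharged covered edges cost at most $A^2m(W)$, and $|W|\le|y|\le 2kA^2$. Since $\lfloor k/2\rfloor\ge k/3$, we can split $W$ into at most $6A^2$ parts of size at most $\lfloor k/2\rfloor$. The union of any two parts lies in a set of size $k$. Summing over pairs of parts gives $m(W)\le36A^4\eta k$. Therefore
\[
|y|\ \ge\ K-36A^6\eta k\ \ge\ k\big(2A^2+A-37A^6\eta\big)\ >\ 2kA^2,
\]
a contradiction.

So the optimum is at most $kA(A+1)$ in the Yes case and exceeds $2kA^2$ in the No case. As $(2-\epsilon)(A+1)\le2A$, a $(2-\epsilon)$-approximation would distinguish the two cases.
\end{proof}

In general graphs we also have a lower bound that does not need the SSEH.

\begin{theorem}\label{thm:vc}
An $\alpha$-approximation algorithm for MI with unit weights yields a $(2\alpha-1)$-approximation algorithm for minimum vertex cover.
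\end{theorem}

\begin{proof}
Let $H$ be a graph with $h$ vertices whose minimum vertex cover has size $k$; we try all values of $k$. Form $G$ by attaching one pendant edge of cost $1$ to each vertex. Give the edges of $H$ cost $h+1$, and let $B=h-k$. Keeping only the pendant edges at a minimum vertex cover shows that the optimum is at most $k$.

A feasible set $Z$ contains only pendant edges. The set $C$ of vertices that keep their pendant edge has $|C|\ge k$, and $\nu(G-Z)\ge|C|+\nu(H-C)$. Adding to $C$ the endpoints of a maximum matching of $H-C$ gives a vertex cover of $H$. If $\nu(G-Z)\le\alpha k$, its size is
\[
|C|+2\nu(H-C)\le2\nu(G-Z)-|C|\le(2\alpha-1)k.\qedhere
\]
\end{proof}

Vertex cover is NP-hard to approximate within any factor below $\sqrt2$~\cite{KMS18}, so MI is NP-hard to approximate within any factor below $(1+\sqrt2)/2$. Hardness of vertex cover below $2$ follows from the Unique Games Conjecture~\cite{KR08}, and a recent preprint~\cite{OAI26} proves it to be NP-hardness. This raises the bound for MI to $3/2$.

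\section{A $2$-approximation algorithm for MI where $G$ is bipartite}\label{sec:bip}

\begin{theorem}\label{thm:bip}
In bipartite graphs, MI has a deterministic polynomial time $2$-approximation algorithm.
\end{theorem}

We first reduce the theorem to instances with small weights. A \emph{small instance} consists of a graph, a positive integer $N$ given in unary, integer weights in $[1,2N]$, nonnegative costs and a \emph{demand} $K$. Define
\[
\sigma=\min\big\{|y|:\ y\in\{0,\dots,N\}^V,\ \cov(y)\ge K\big\}.
\]
A \emph{$\rho$-rounding algorithm} is a deterministic polynomial time algorithm that, whenever $\sigma<\infty$, returns $y\in\mathbb Z_{\ge0}^V$ with
\[
\cov(y)\ge K\qquad\text{and}\qquad|y|\le\rho\sigma+2N.
\]

\begin{lemma}\label{lem:main}
Bipartite small instances have a $2$-rounding algorithm.
\end{lemma}

Sections~\ref{sec:pre} and~\ref{sec:large} derive Theorem~\ref{thm:bip} from Lemma~\ref{lem:main}. They do not use bipartiteness until the last step. Section~\ref{sec:small} proves the lemma.

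\subsection{Preprocessing}\label{sec:pre}

Adding isolated vertices if necessary, we assume $n\ge12$. Following~\cite{DG13}, we let the leader choose prices instead of edges:
\[
\textbf{PC}:\qquad\min\big\{|y|:\ y\in\mathbb R_{\ge0}^V,\ \ \cov(y)\ge c(E)-B\big\}.
\]
Denote the optimal values of MI and PC by $\OPT$ and $\OPT_{pc}$.

\begin{observation}\label{obs:dual}
If $y$ is feasible for PC, then the set $Z$ of uncovered edges satisfies $c(Z)\le B$ and $\nu(G-Z)\le|y|$. Moreover, $\OPT_{pc}=\OPT$ in bipartite graphs, and $\OPT_{pc}\le\frac32\OPT$ in all graphs.
\end{observation}

\begin{proof}
A vector is feasible for PC exactly when it covers all edges of $G-Z$ for some $Z$ with $c(Z)\le B$. Thus $\OPT_{pc}=\min\{\tau(G-Z):c(Z)\le B\}$, and the claims follow from (F1) and (F2).
\end{proof}

\subsection{Handling Large Items}\label{sec:large}

The large items are the twelve vertices with the highest prices in an optimal solution.

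\begin{lemma}\label{lem:large}
Let $\rho\ge2$. A $\rho$-rounding algorithm gives a polynomial time $\rho$-approximation algorithm for PC. The same holds when both problems are restricted to bipartite graphs.
\end{lemma}

\begin{proof}
By (F2), PC has a half-integral optimal solution $y^*$. Its positive entries lie in $[1/2,w_{\max}]$, where $w_{\max}$ is the largest weight. Let $\Lambda$ be a set of $12$ vertices with the largest entries.

We guess $\Lambda$, and for each $v\in\Lambda$ we guess a number $\hat y_v$ with $y_v^*\le\hat y_v\le\frac32y_v^*$. It can be taken to be $0$ or of the form $\frac12(\frac32)^i$, so there are polynomially many guesses. Put $\hat y_v=0$ outside $\Lambda$. The algorithm returns the best feasible solution found over all guesses, so it suffices to analyze a correct guess.

Let $\ell=\min_{v\in\Lambda}\hat y_v$, so that $y^*_v\le\ell$ outside $\Lambda$. If $\ell=0$, then $\hat y\ge y^*$ is feasible and $|\hat y|\le\frac32\OPT_{pc}$. Assume $\ell>0$. Let $\kappa=\ell/n$, and for each edge $e=uv$ define
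\[
w'_e=\big\lceil(w_e-\hat y_u-\hat y_v)/\kappa\big\rceil .
\]
The set $E_0$ of edges with $w'_e\le0$ is covered by $\hat y$. Form a small instance with $N=n$ from the edges with $1\le w'_e\le2n$, using the weights $w'$ and the demand $K=c(E)-B-c(E_0)$. If $y'$ meets this demand, then $\hat y+\kappa y'$ is feasible for PC.

To bound $\sigma$, let $y^0_v=\lceil y_v^*/\kappa\rceil$ outside $\Lambda$ and $y_v^0=0$ on $\Lambda$. Then $y^0\in\{0,\dots,n\}^V$ and $\hat y+\kappa y^0\ge y^*$. Every edge $e=uv$ covered by $y^*$ therefore satisfies $w'_e\le y_u^0+y_v^0\le2n$. Hence $y^0$ meets the demand, and
\[
\kappa\sigma\le\kappa|y^0|\le\OPT_{pc}-\sum_{v\in\Lambda}y_v^*+\ell\le \OPT_{pc}-\tfrac23|\hat y|+\ell .
\]
Let $y'$ be the output of the rounding algorithm. Using $|\hat y|\ge12\ell$, we get
\begin{align*}
|\hat y+\kappa y'|\le|\hat y|+\rho\kappa\sigma+2\ell
&\le\rho\,\OPT_{pc}-\big(\tfrac{2\rho}3-1\big)|\hat y|+(\rho+2)\ell\\
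&\le\rho\,\OPT_{pc}-(7\rho-14)\ell\ \le\ \rho\,\OPT_{pc}.\qedhere
\end{align*}
\end{proof}

Theorem~\ref{thm:bip} follows from Lemma~\ref{lem:main}, Lemma~\ref{lem:large} and Observation~\ref{obs:dual}.

\subsection{Handling Small Items}\label{sec:small}

Fix a small instance with $\sigma<\infty$. In the following relaxation, $T_v(t)$ stands for the event $y_v\ge t$, and $\pi_e$ stands for the event that $e$ is covered. We set $T_v(t)=0$ for $t>N$.
\begin{align}
\textbf{LP}:\quad\min\ \ &\sum_{v\in V}\sum_{t=1}^NT_v(t)\nonumber\\
\text{s.t.}\ \ &\pi_e\le T_u(s)+T_v(w_e+1-s)&&\forall e=uv\in E,\ \ s\in\{1,\dots,w_e\},\label{eq:edge}\\
&\textstyle\sum_ec_e\pi_e\ge K,\nonumber\\
&1\ge T_v(1)\ge\dots\ge T_v(N)\ge0&&\forall v\in V,\nonumber\\
&0\le\pi_e\le1&&\forall e\in E.\nonumber
\end{align}
Constraint \eqref{eq:edge} is valid: if $e$ is covered and $y_u\le s-1$, then $y_v\ge w_e+1-s$. So LP has value at most $\sigma$. It has polynomial size, and we compute an optimal solution $(T,\pi)$. Let $Y_v$ be a random variable on $\{0,\dots,N\}$ with $\Pr[Y_v\ge t]=T_v(t)$ for all $t\ge1$.

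For a vector $b\in\{0,\dots,N\}^V$ of \emph{levels}, let $E_b$ be the set of edges that $b$ does not cover. An edge $e=uv\in E_b$ has \emph{residual weight} $r_e=w_e-b_u-b_v\in[1,2N]$. The \emph{residual demand} is $K_b=K-c(E\setminus E_b)$. Since $\pi\le1$, we have
\begin{equation}\label{eq:demand}
\sum_{e\in E_b}c_e\pi_e\ge K_b .
\end{equation}

\begin{observation}\label{obs:split}
For every $e=uv\in E_b$ and every $p\in(0,1]$,
\[
\pi_e\le T_u\big(b_u+\lceil pr_e\rceil\big)+T_v\big(b_v+\max\{1,\lceil(1-p)r_e\rceil\}\big).
\]
\end{observation}

\begin{proof}
Apply \eqref{eq:edge} with $s=b_u+\lceil pr_e\rceil\in\{1,\dots,w_e\}$. The argument of $T_v$ is then $b_v+(r_e+1-\lceil pr_e\rceil)$. The term in parentheses is an integer strictly larger than $(1-p)r_e\ge0$, and $T_v$ is nonincreasing.
\end{proof}

\subsubsection{Finding the critical levels}

From now on the graph is bipartite, with sides $L$ and $R$. For $Q\in\{L,R\}$, define the \emph{excess}
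\[
X_Q(b)=\sum_{v\in Q}\ \sum_{t>b_v}T_v(t)=\sum_{v\in Q}\mathbb E(Y_v-b_v)^+ ,
\]
and let
\[
D(b)=\Big(\sqrt{X_L(b)}+\sqrt{X_R(b)}\Big)^2,\qquad\Phi(b)=|b|+D(b).
\]

\begin{lemma}\label{lem:levels}
In polynomial time we can find $b\in\{0,\dots,N\}^V$ with $\Phi(b)\le2\sigma$ such that, after possibly exchanging the names of the sides, some $p\in(0,1]$ satisfies
\begin{itemize}
\item[(i)] $T_u(b_u+1)\le p$ for all $u\in L$, and $T_v(b_v+1)\le1-p$ for all $v\in R$;
\item[(ii)] $X_L(b)=p^2D(b)$ and $X_R(b)=(1-p)^2D(b)$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $b=0$, where $\Phi(0)\le2\big(X_L(0)+X_R(0)\big)\le2\sigma$. Repeat the following step.

If one of the excesses is zero, call that side $R$ and stop. Then (i) and (ii) hold with $p=1$. Otherwise let
\[
p=\frac{\sqrt{X_L(b)}}{\sqrt{X_L(b)}+\sqrt{X_R(b)}}\in(0,1),
\]
which satisfies (ii). If (i) holds, stop. If not, increase $b_v$ by one at a vertex $v$ that violates (i).

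We claim that each increase lowers $\Phi$. By the Cauchy--Schwarz inequality, every vector $b'$ of levels satisfies
\[
D(b')\le\frac{X_L(b')}p+\frac{X_R(b')}{1-p},
\]
and by (ii) equality holds for $b'=b$. Suppose that $b'$ is obtained by increasing $b_u$ for some $u\in L$. Then $X_L$ drops by $T_u(b_u+1)>p$, while $X_R$ is unchanged. Hence
\[
\Phi(b')\le\Phi(b)+1-\frac{T_u(b_u+1)}p<\Phi(b).
\]
The case of a vertex in $R$ is symmetric.

A level $b_v$ is increased only if $T_v(b_v+1)>0$. So no level exceeds $N$, and there are at most $nN$ increases. Finally, for $\theta\in[0,1]$ the condition $\theta>p$ is equivalent to $\theta^2X_R(b)>(1-\theta)^2X_L(b)$, and similarly for $1-p$. The procedure therefore needs only rational arithmetic.
\end{proof}

\subsubsection{Reducing the leader's choices to two knapsack problems}

Fix $b$ and $p$ as in Lemma~\ref{lem:levels}. Suppose that we freeze the prices on one side at their levels and raise only those on the other side $Q$. Raising $v\in Q$ by $z\in\{0,\dots,2N\}$ covers additional edges of cost
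\[
g_v(z)=c\big(\{e\in E_b:\ v\in e,\ r_e\le z\}\big).
\]
These gains add up over $Q$, because every edge has exactly one endpoint in $Q$. We obtain the relaxation of a multiple-choice knapsack problem:
\begin{align*}
\textbf{KP}(Q):\quad\min\ \ &\sum_{v\in Q}\sum_{z=0}^{2N}z\,x_{v,z}\\
\text{s.t.}\ \ &\sum_{v\in Q}\sum_{z=0}^{2N}g_v(z)\,x_{v,z}\ge K_b,\\
&\sum_{z=0}^{2N}x_{v,z}=1\quad\forall v\in Q,\qquad x\ge0 .
\end{align*}

\begin{lemma}\label{lem:two}
At least one of $\textbf{KP}(L)$ and $\textbf{KP}(R)$ has a feasible solution of value at most $D(b)$.
\end{lemma}

\begin{proof}
For $e=uv\in E_b$ with $u\in L$ and $v\in R$, put
\[
\alpha_e=T_u\big(b_u+\lceil pr_e\rceil\big),\qquad
\beta_e=T_v\big(b_v+\max\{1,\lceil(1-p)r_e\rceil\}\big).
\]
By Observation~\ref{obs:split} and \eqref{eq:demand},
\[
\sum_{e\in E_b}c_e\alpha_e+\sum_{e\in E_b}c_e\beta_e\ \ge\ pK_b+(1-p)K_b .
\]
If $p=1$, every $\beta_e$ is zero by Lemma~\ref{lem:levels}(i). So either $\sum c_e\alpha_e\ge pK_b$, or else $p<1$ and $\sum c_e\beta_e\ge(1-p)K_b$. We treat the first case. The second is the same with $R$ and $1-p$ in place of $L$ and $p$.

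We scale up both the heights and the probabilities of the excess by $1/p$. For each $u\in L$, define a random increment $z_u$ as follows. For every integer $i\ge1$, let
\[
z_u=\min\{\lfloor i/p\rfloor,\,2N\}\qquad\text{with probability}\quad\Pr[Y_u=b_u+i]/p .
\]
These probabilities sum to $T_u(b_u+1)/p$, which is at most $1$ by Lemma~\ref{lem:levels}(i). With the remaining probability, let $z_u=0$. Put $x_{u,z}=\Pr[z_u=z]$.

By Lemma~\ref{lem:levels}(ii), the value of $x$ is
\[
\sum_{u\in L}\mathbb Ez_u\le\frac1{p^2}\sum_{u\in L}\mathbb E(Y_u-b_u)^+=\frac{X_L(b)}{p^2}=D(b).
\]
For feasibility, consider an edge $e\in E_b$ with left endpoint $u$. If $i\ge\lceil pr_e\rceil$, then $\lfloor i/p\rfloor\ge r_e$. We also have $2N\ge r_e$. Thus $\Pr[z_u\ge r_e]\ge\alpha_e/p$, and
\[
\sum_{u\in L}\mathbb Eg_u(z_u)\ge\frac1p\sum_{e\in E_b}c_e\alpha_e\ge K_b .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
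Compute $(T,\pi)$ and $b$, and solve both knapsack relaxations. Let $x$ be an optimal extreme point of the one with the smaller value, say $\textbf{KP}(Q)$. By Lemma~\ref{lem:two}, this value is at most $D(b)$.

Apart from nonnegativity, $\textbf{KP}(Q)$ has $|Q|+1$ constraints. So $x$ has at most $|Q|+1$ positive entries. Each vertex of $Q$ has at least one, and hence at most one vertex, the critical one, has two.

For $v\in Q$, let $z_v$ be the largest $z$ with $x_{v,z}>0$, and let $z_v=0$ outside $Q$. Return $y=b+z$. Every $g_v$ is nondecreasing, so $\cov(y)\ge K$. Rounding up the critical vertex adds at most $2N$ to the value. Therefore
\[
|y|\le|b|+D(b)+2N=\Phi(b)+2N\le2\sigma+2N.\qedhere
\]
\end{proof}

\section{Approximation algorithm for MI where $G$ is arbitrary}\label{sec:gen}

\begin{theorem}\label{thm:gen}
In general graphs, MI has a deterministic polynomial time $4$-approximation algorithm.
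\end{theorem}

Since $\frac83\cdot\frac32=4$, the theorem follows from Observation~\ref{obs:dual}, Lemma~\ref{lem:large} and the next lemma.

\begin{lemma}
Small instances on arbitrary graphs have an $\frac83$-rounding algorithm.
\end{lemma}

\begin{proof}
The program LP, inequality \eqref{eq:demand} and Observation~\ref{obs:split} do not require bipartiteness. We now raise prices everywhere, and compensate for edges whose two endpoints are both raised.

\smallskip\noindent\textbf{Step 1: levels and increments.}
Let $b_v$ be the least nonnegative integer with $T_v(b_v+1)\le3/8$. For $i\ge1$, let $z_v=2i$ with probability $\frac43\Pr[Y_v=b_v+i]$. These probabilities sum to at most $1/2$; with the remaining probability let $z_v=0$. Since $T_v(t)>3/8$ for $1\le t\le b_v$,
\begin{equation}\label{eq:cost}
|b|+\sum_v\mathbb Ez_v=\sum_v\Big(b_v+\frac83\sum_{t>b_v}T_v(t)\Big)\le\frac83\,\sigma .
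\end{equation}
For $e=uv\in E_b$, put $q_{u,e}=\Pr[z_u\ge r_e]$ and $q_{v,e}=\Pr[z_v\ge r_e]$. Define
\[
F=\sum_{e=uv\in E_b}c_e\big(q_{u,e}+q_{v,e}-q_{u,e}\,q_{v,e}\big).
\]
Fix such an edge, and write $P_u=T_u(b_u+\lceil r_e/2\rceil)$ and $P_v=T_v(b_v+\lceil r_e/2\rceil)$. Then $q_{u,e}=\frac43P_u$ and $q_{v,e}=\frac43P_v$. As $P_u,P_v\le3/8$, we have $P_uP_v\le\frac3{16}(P_u+P_v)$. Observation~\ref{obs:split} with $p=1/2$ now gives
\[
\tfrac43(P_u+P_v)-\tfrac{16}9P_uP_v\ge P_u+P_v\ge\pi_e .
\]
By \eqref{eq:demand}, $F\ge K_b$.

\smallskip\noindent\textbf{Step 2: pipage rounding.}
Suppose two vertices $u\ne v$ have nonconstant increments. Choose $s<s'$ in the support of $z_u$ and $t<t'$ in the support of $z_v$. For a real parameter $\lambda$, move probability $\lambda/(s'-s)$ from $s$ to $s'$ at $u$, and probability $\lambda/(t'-t)$ from $t'$ to $t$ at $v$. This preserves $\sum_v\mathbb Ez_v$.

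Each $q_{u,e}$ is an affine nondecreasing function of $\lambda$, and each $q_{v,e}$ is an affine nonincreasing one. Hence $F$ is convex in $\lambda$. The values of $\lambda$ that keep all probabilities nonnegative form a closed interval around $0$, and at one of its endpoints $F$ is at least its current value. We move to that endpoint, which removes a point from one of the supports.

Each move multiplies a common denominator of the probabilities by at most $2N$. After at most $nN$ moves, at most one increment is nonconstant. We set that one to the largest value in its support. This does not decrease $F$, and it adds at most $2N$ to the total.

All increments are now fixed, and $F$ counts only edges of $E_b$ that $y=b+z$ covers. So $\cov(y)\ge K$, and $|y|\le\frac83\sigma+2N$ by \eqref{eq:cost}.
\end{proof}

\section{Conclusions}

Under the SSEH, the optimal approximation ratio for matching interdiction in bipartite graphs is exactly $2$. In general graphs our results place it between $2$ and $4$, and closing this gap remains open. Our algorithm loses there in two places: there is no side to freeze, and vertex prices ignore the odd-set constraints of the matching polytope. It would also be good to know whether the lower bound of $2$ follows from P $\ne$ NP alone.

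\end{document}
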